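\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\ov}{\overline}
\newcommand{\rt}{\rightarrow}
\newcommand{\git}{/\!\!/}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
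\newtheorem{definition}[theorem]{Definition}
\newtheorem{para}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Bass numbers and invariant rings]{Finiteness of Bass numbers characterizes invariant rings of finite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group acting on a smooth affine domain $R$ over $\CC$. We show that the following conditions on the invariant ring $R^G$ are equivalent.
\begin{enumerate}[\rm (i)]
\item \'Etale locally, $R^G$ is the invariant ring of a \emph{finite} linear group.
\item The local cohomology modules of every polynomial ring over $R^G$ have finite Bass numbers.
\item The local cohomology modules of $R^G\otimes_\CC R^G$ have finite Bass numbers.
\end{enumerate}
For a representation of a connected semisimple group these conditions hold exactly when $R^G$ is a polynomial ring. The equivalence of (i) and (iii) is also proved with $R^G$ replaced by any normal positively graded isolated singularity.
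\end{abstract}

\maketitle

\section{Introduction}

For a prime ideal $P$ of a commutative Noetherian ring $A$, the Bass numbers of an $A$-module $M$ are $\mu_j(P,M)=\dim_{k(P)}\Ext^j_{A_P}(k(P),M_P)$. We call $A$ \emph{Bass-finite} if $\mu_j(P,H^i_I(A))$ is finite for all ideals $I$, all primes $P$ and all $i,j\geq 0$. This is the property which makes local cohomology modules supported at a point Artinian; see Huneke's list of problems \cite{Hu}.

Regular rings containing a field are Bass-finite. This was proved by Huneke and Sharp \cite{HS} in positive characteristic and by Lyubeznik \cite{Ly} in characteristic zero. (It can fail for ramified regular local rings \cite{Ma}.) If $R$ is a polynomial ring over $\CC$, then \cite{Ly} gives three finiteness properties of $H^i_I(R)$:
\begin{enumerate}[\rm (a)]
\item it has finitely many associated primes;
\item it has finite length over the ring of differential operators;
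\item its Bass numbers are finite.
\end{enumerate}

Now let a reductive group $G$ act on $R$. Property (a) passes to $R^G$ by a theorem of N\'u\~nez-Betancourt \cite{NB}. Property (b) was established for finite linear groups by Puthenpurakal \cite{Pu}, and in general by \`Alvarez Montaner, Huneke and N\'u\~nez-Betancourt \cite{AHN}.

Property (c) behaves differently. By \cite{NB}, a ring which is a direct summand of a \emph{module-finite} regular extension containing a field is Bass-finite. This covers finite groups, and their Bass numbers are the subject of \cite{Pu}. On the other hand, Hartshorne's ring $\CC[x,y,u,v]/(xu-yv)$ is not Bass-finite \cite{Ha}, and it is an invariant ring of $\CC^*$. More hypersurfaces of this kind were found by Marley and Vassilev \cite{MV}. The earlier result closest to ours concerns tori. Helm and Miller \cite{HM} showed that, over a normal affine semigroup ring, the local cohomology modules of all finitely generated multigraded modules at monomial ideals have finite Bass numbers if and only if the semigroup is simplicial.

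We prove, for all reductive groups, that finite groups account for every case in which (c) holds stably. A complex variety has \emph{finite quotient singularities} if each closed point has an \'etale neighbourhood in common with a point of $\CC^d/\Gamma$, for some finite group $\Gamma\subseteq GL_d(\CC)$. Unadorned tensor products of rings and vector spaces are over $\CC$.

\begin{theorem}\label{main}
Let $G$ be a reductive group acting on a smooth affine $\CC$-domain $R$. Set $A=R^G$ and $d=\dim A$, and let $\Delta$ be the kernel of the multiplication map $A\otimes A\rt A$. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item $\Spec A$ has finite quotient singularities.
\item $A[t_1,\ldots,t_n]$ is Bass-finite for every $n\geq 0$.
\item $A\otimes A$ is Bass-finite.
\item The single module $H^d_\Delta(A\otimes A)$ has finite Bass numbers.
\end{enumerate}
\end{theorem}

The rings in (ii) are again invariant rings of $G$: one only adds a trivial representation. For semisimple groups acting linearly, the theorem says that no singular invariant ring inherits property (c) in this sense.

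\begin{corollary}\label{semisimple}
Let $V$ be a representation of a connected semisimple group $G$. Then $\CC[V]^G[t_1,\ldots,t_n]$ is Bass-finite for all $n$ if and only if $\CC[V]^G$ is a polynomial ring.
\end{corollary}

Theorem \ref{main} rests on a statement in which no group is given in advance. By a \emph{graded domain} we mean a finitely generated $\NN$-graded $\CC$-domain $A$ with $A_0=\CC$. We write $\m$ for its homogeneous maximal ideal and $D(A)$ for its ring of $\CC$-linear differential operators.

\begin{theorem}\label{graded}
Let $A$ be a normal graded domain of dimension $d\geq2$. Assume that $\Spec A\setminus\{\m\}$ has finite quotient singularities; for instance, $A$ may be any normal graded isolated singularity. The following are equivalent.
\begin{enumerate}[\rm (i)]
\item After rescaling the grading, $A=B^\Gamma$ for a graded polynomial ring $B$ and a finite group $\Gamma$ of graded automorphisms.
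\item $A\otimes A$ is Bass-finite.
\item The Bass numbers of $H^d_\Delta(A\otimes A)$ at the homogeneous maximal ideal are finite.
\item $D(A)/D(A)\m$ is an Artinian left $A$-module.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{proj}
Let $A$ be the section ring of an ample line bundle on a smooth projective variety $X$ of dimension $n\geq1$. Then $A\otimes A$ is Bass-finite if and only if $X\cong\PP^n$.
\end{corollary}

The proof runs Lyubeznik's argument backwards. He deduces finiteness of Bass numbers from the fact that a smooth point supports only one simple $D$-module. We show that finiteness of Bass numbers forces a finite cover $B$ of $A$ to have essentially one simple $D$-module supported at the vertex. We express this by finitely many identities between differential operators and reduce them modulo a large prime $p$. They imply that most of the $p$ summands into which the grading splits the Frobenius pushforward of $B$ are free, and this makes $B$ regular.

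Some of the tools are borrowed. Multiplicity spaces of Frobenius summands are viewed as modules over differential operators as in Smith and Van den Bergh \cite{SV}. Projective objects representing weight spaces come from the theory of category $\OO$ \cite{BGG}. Polynomial formulas for dimensions of modules in large characteristic are familiar from \cite{BMR}. We do not know whether the variables in Theorem \ref{main}(ii) can be omitted, or whether (iii) implies (i) there for every normal affine domain $A$.

The paper is organized as follows. Section two collects facts about differential operators on graded rings. In section three we relate Artinian $D$-modules to connections and construct the cover $B$. Section four translates finiteness of Bass numbers into properties of $D$-modules. The regularity criterion is proved in section five. Theorem \ref{graded} is proved in section six, and Theorem \ref{main} in section seven.

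\section{Differential operators on cones}

\begin{definition}
A \emph{cone} is a normal graded domain $A$ of dimension $d\geq 2$ such that $\Spec A\setminus\{\m\}$ has finite quotient singularities.
\end{definition}

In sections two to four $A$ is a cone, $Y^\circ$ is the smooth locus of $\Spec A$, and $D=D(A)$. Modules over $D$ are left modules unless we say otherwise. Let $\theta\in D$ be the Euler derivation, which multiplies $A_i$ by $i$.

\begin{para}\label{basic}
We use the following standard facts. The ring $D$ is $\ZZ$-graded, and $\theta\delta-\delta\theta=i\delta$ for $\delta\in D_i$. If $\delta$ has order at most $r$ and $I$ is an ideal of $A$, then
\[
\delta I^{n+r}\subseteq I^nD\quad\text{and}\quad I^{n+r}\delta\subseteq DI^n .
\]
Inverting $f\in A$ on either side of $D$ gives $D(A_f)$. So localizations and local cohomology modules of $D$-modules are $D$-modules.

As $A$ is normal, $D$ is the ring of global differential operators on $Y^\circ$, and it is a union of reflexive $A$-modules. Hence $H^0_\m(D)=H^1_\m(D)=0$. If $B$ is a normal domain, finite over $A$ and Galois \'etale over $Y^\circ$ with group $\Gamma$, then $D(A)=D(B)^\Gamma$.
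\end{para}

\begin{para}\label{koszul}
Let $\ba=a_1,\ldots,a_d$ be a homogeneous system of parameters. Right multiplication by $\ba$ on $D$ gives a Koszul complex $P$ of free left $D$-modules. For $f\in\m$ the complex $P_f$ is exact. So the homology of $P$ is $\m$-torsion, and $P$ is quasi-isomorphic to its tensor product with the \v{C}ech complex on $\ba$.

The resulting spectral sequence shows that $H_0(P)=D/D\ba$ is obtained from the left modules $H^j_\m(D)$ by finite sums, subquotients and extensions. In the same way the right module $D/\ba D$ is obtained from the right modules $H^j_\m(D)$.
\end{para}

\begin{lemma}\label{ideal}
Every non-zero two-sided ideal $J$ of $D$ contains a power of $\m$.
\end{lemma}
\begin{proof}
Let $\n\neq\m$ be a maximal ideal and let $\widehat A$ be the completion of $A_\n$. Then $\widehat A=\CC[[x_1,\ldots,x_d]]^\Gamma$ for a finite linear group $\Gamma$ without reflections, and
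$\widehat A\otimes_AD=D(\CC[[x]])^\Gamma$.
The ring $D(\CC[[x]])$ is simple. Its units are power series, so $\Gamma$ acts on it by outer automorphisms. Therefore the fixed ring is simple \cite[Chapter 2]{Mo}.

Now $\widehat A\otimes_AJ$ is a non-zero two-sided ideal of this ring. By faithful flatness $(D/J)_\n=0$, that is, $J\cap A\not\subseteq\n$.
\end{proof}

\begin{definition}
A $D$-module is \emph{small} if it is annihilated by a power of $\m$. We say that $A$ satisfies (E) if $\theta$ acts locally finitely on every $\m$-torsion $D$-module.

If $\theta$ acts locally finitely on $M$, we write $M=\bigoplus_{\mu\in\CC}M_\mu$ for the decomposition into generalized eigenspaces. We call $\mu$ a \emph{weight} of $M$ if $M_\mu\neq0$. Note that $D_iM_\mu\subseteq M_{\mu+i}$.
\end{definition}

\begin{lemma}\label{weights}
Assume that $A$ satisfies {\rm (E)}.
\begin{enumerate}[\rm (1)]
\item The real parts of the weights of all $\m$-torsion $D$-modules have a common upper bound.
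\item There is a finite set $\Sigma\subset\CC$ containing the weights of all small $D$-modules.
\item Every weight of an $\m$-torsion $D$-module is a weight of one of its simple subquotients.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Applying (E) to $D/D\m$ gives a non-zero polynomial $b$ with $b(\theta)\in D\m$. Let $v$ be an eigenvector of $\theta$ with eigenvalue $\mu$ in an $\m$-torsion module. There is a homogeneous $a\in A$ with $av\neq0$ and $\m av=0$. Then $b(\mu+\deg a)=0$. So $\mu\in b^{-1}(0)-\NN$.

(2) Each $H^j_\m(D)$ is a graded $D$-bimodule, and $x\theta=\theta x-(\deg x)x$ for homogeneous $x$. The left action of $\theta$ is locally finite by (E). Hence so is the right action. By \ref{koszul} the right action of $\theta$ on $D/\ba D$ is locally finite. Thus $b'(\theta)\in\m D$ for some non-zero polynomial $b'$.

If $M$ is small then $b'(\theta)$ annihilates $M/\m M$. Since $\m$ acts nilpotently, the weights of $M$ lie in $b'^{-1}(0)+\NN$. This set has finite intersection with $b^{-1}(0)-\NN$.

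(3) If $v$ is an eigenvector with eigenvalue $\mu$, take a simple quotient of $Dv$.
\end{proof}

\section{Artinian modules and connections}

\begin{para}
A \emph{homogeneous connection} for $A$ is an algebraic vector bundle $\MM$ on $Y^\circ$ with an integrable connection, such that $\theta$ acts locally finitely on $M=H^0(Y^\circ,\MM)$. The $A$-module $M$ is finitely generated and reflexive.

Let $\MM'$ be a second one, with module of sections $M'$. Then $\Hom_A(M,M')$ embeds in $\Hom_\CC(U,M')$, where $U$ is a finite dimensional $\theta$-stable space generating $M$. So $\theta$ is locally finite on $\Hom_A(M,M')$. It follows that homogeneous connections are closed under duals, tensor products and subquotients. They form a neutral Tannakian category over $\CC$.
\end{para}

\begin{para}\label{dual}
We call a $D$-module \emph{Artinian} if it is $\m$-torsion and Artinian as an $A$-module. Let $L$ be such a module. The spaces $(0:_L\m^n)$ are finite dimensional and $\theta$-stable, so $\theta$ is locally finite on $L$. By graded Matlis duality the spaces $L_\mu$ are finite dimensional and
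\[
L^*=\bigoplus_\mu\Hom_\CC(L_\mu,\CC)
\]
is a finitely generated $A$-module. The functor $L\mapsto L^*$ is an exact duality onto the right $D$-modules which are finitely generated over $A$ and on which $\theta$ is locally finite.

The restriction of $L^*$ to $Y^\circ$ is $\omega\otimes\MM(L)$ for a homogeneous connection $\MM(L)$, where $\omega$ is the canonical bundle. Conversely, given a homogeneous connection $\MM$, we define an Artinian $D$-module $L(\MM)$ by $L(\MM)^*=H^0(Y^\circ,\omega\otimes\MM)$. Its connection is $\MM$.
\end{para}

\begin{lemma}\label{big}
Let $L$ be a simple Artinian $D$-module which is not small. Then $L^*$ is torsion-free over $A$, the connection $\MM=\MM(L)$ is irreducible, $L$ is a quotient of $L(\MM)$, and $L$ is determined by $\MM$ up to isomorphism.
\end{lemma}
\begin{proof}
The right module $L^*$ is simple, and its $A$-torsion is a $D$-submodule. If $L^*$ were torsion then the annihilator of $L$ in $D$ would be non-zero, and $L$ would be small by Lemma \ref{ideal}. So $L^*$ is torsion-free.

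Hence $L^*$ embeds in $L(\MM)^*$ as a submodule of full rank. It meets every non-zero $D$-submodule of $L(\MM)^*$, and being simple it is contained in each of them. Thus $L^*$ is the smallest non-zero $D$-submodule of $L(\MM)^*$. In particular every non-zero subconnection of $\MM$ has full rank.
\end{proof}

\begin{lemma}\label{cover}
Suppose that $A$ has only finitely many irreducible homogeneous connections. Then there are a cone $B$ and a finite group $\Gamma$ of graded automorphisms of $B$ such that:
\begin{enumerate}[\rm (1)]
\item $A=B^\Gamma$ after rescaling the grading, and $B$ is \'etale over $Y^\circ$;
\item the only irreducible homogeneous connection for $B$ is the trivial one.
\end{enumerate}
\end{lemma}
\begin{proof}
In characteristic zero the semisimple objects form a Tannakian subcategory. It has finitely many simple objects, so it is the category of representations of a finite group $\Gamma$; see \cite{DM}. The algebra of functions on $\Gamma$ corresponds to a connected \'etale $\Gamma$-cover $\rho\colon Y'\rt Y^\circ$ which trivializes every irreducible homogeneous connection. Let $B$ be the ring of regular functions on $Y'$. It is a normal domain, finite over $A$, and $B^\Gamma=A$.

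The derivation $\theta$ extends to $B$, is locally finite there and commutes with $\Gamma$. Its nilpotent part is a derivation vanishing on $A$, so it is zero. If $b\in B$ is an eigenvector with eigenvalue $\mu$, then its norm lies in $A$ and has degree $|\Gamma|\mu$. So $|\Gamma|\theta$ defines an $\NN$-grading on $B$ with $B_0=\CC$.

By purity of the branch locus, a cover of a finite quotient singularity which is \'etale in codimension one is again a finite quotient singularity. Thus $B$ is a cone.

Let $\MM'$ be an irreducible homogeneous connection for $B$. Then $\rho_*(\MM'|_{Y'})$ contains an irreducible homogeneous connection $\MM$. By adjunction there is a non-zero horizontal map from the trivial connection $\rho^*\MM$ to $\MM'|_{Y'}$. The complement of $Y'$ has codimension at least two. So $\MM'$ has a non-zero horizontal section, and is trivial.
\end{proof}

\begin{lemma}\label{pi1}
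If the cone $A$ is $\CC[V]^G$ for a representation $V$ of a reductive group $G$, then it has only finitely many irreducible homogeneous connections.
\end{lemma}
\begin{proof}
A reductive quotient of a smooth affine variety is of klt type \cite{BGLM}. The smooth locus of a small neighbourhood of a klt singularity has finite fundamental group \cite{Br}. Since $A$ is graded, it follows that $\pi_1(Y^\circ)$ is finite.

It remains to see that a homogeneous connection is determined by its monodromy. For this it suffices to show that a horizontal holomorphic section $\sigma$ of a homogeneous connection $\MM$ is algebraic. By reflexivity $\sigma$ extends to a section of the analytic sheaf attached to $M=H^0(Y^\circ,\MM)$. Its image in the completion $\prod_\mu M_\mu$ is annihilated by $\theta$. So $\sigma\in M_0$.
\end{proof}

\section{Bass numbers and $D$-modules supported at the vertex}

\begin{definition}
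We say that the cone $A$ satisfies (F) if
\begin{enumerate}[\rm (1)]
\item it satisfies (E);
\item every simple $\m$-torsion $D$-module is small or Artinian;
\item it has only finitely many irreducible homogeneous connections.
\end{enumerate}
\end{definition}

In this section we deduce (F) from finiteness of Bass numbers. A class of $D$-modules is \emph{localizing} if it is closed under submodules, quotients, extensions and arbitrary direct sums. Set
\[
Q=H^d_\Delta(A\otimes A).
\]
The ring $D$ acts on $Q$ through the first factor, and this action commutes with that of the second factor. The next lemma says that $Q$ controls all $D$-modules supported at the vertex.

\begin{lemma}\label{control}
Let $\WW$ be a localizing class containing $H^j_\m(Q)$ for all $j\geq2$. Then $\WW$ contains every $\m$-torsion $D$-module.
\end{lemma}
\begin{proof}
On the smooth variety $Y^\circ$ the sheaf of differential operators is $\mathcal D=\mathcal H^d_\Delta(\OO\boxtimes\omega)$. So $Q$ restricts to $\mathcal D\otimes_\OO\omega^{-1}$. A non-zero section of $\omega$ therefore gives a non-zero $D$-linear map $Q\rt H^0(Y^\circ,\mathcal D)=D$. The sum $J$ of the images of all $D$-linear maps $Q\rt D$ is a non-zero two-sided ideal. By Lemma \ref{ideal} it contains a power of $\m$.

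Let $M$ be any $D$-module. There is a surjection $Q^{(X)}\rt JM$ from a direct sum of copies of $Q$; let $M'$ be its kernel. As $M/JM$ is $\m$-torsion, we get exact sequences
\[
H^j_\m(Q)^{(X)}\rt H^j_\m(M)\rt H^{j+1}_\m(M')\qquad(j\geq2).
\]
By descending induction on $j$ we obtain $H^j_\m(M)\in\WW$ for all $M$ and all $j\geq2$.

Together with \ref{basic} this gives $H^j_\m(D)\in\WW$ for all $j$. By \ref{koszul}, $D/D\ba\in\WW$ for every homogeneous system of parameters $\ba$. Every $\m$-torsion $D$-module is a quotient of a direct sum of such modules.
\end{proof}

Recall that if a module over a local ring has finite Bass numbers at the maximal ideal, then its local cohomology modules at the maximal ideal are Artinian. One sees this by applying the torsion functor to a minimal injective resolution.

\begin{proposition}\label{diag}
Assume that $Q$ has finite Bass numbers at the homogeneous maximal ideal $\n$ of $A\otimes A$, or that $D/D\m$ is Artinian. Then $A$ satisfies {\rm (F)}.
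\end{proposition}
\begin{proof}
\textit{Claim:} there is an Artinian $D$-module $N$ such that all $\m$-torsion $D$-modules lie in the localizing class generated by $N$.

In the second case take $N=D/D\m$. This works because every non-zero $\m$-torsion module receives a non-zero map from $N$.

In the first case $H^j=H^j_\m(Q)$ equals $H^j_\n(Q)$, since $Q$ is $\Delta$-torsion. So it is Artinian over $A\otimes A$. Let $H^j_n$ be the $D$-submodule annihilated by $1\otimes\m^n$. Then $H^j_1$ is an Artinian $D$-module, $H^j=\bigcup_nH^j_n$, and $H^j_{n+1}/H^j_n$ embeds in a finite sum of copies of $H^j_1$. By Lemma \ref{control} we may take $N=\bigoplus_jH^j_1$. This proves the Claim.

The Claim gives (E). It also shows that every simple $\m$-torsion module is a subquotient of $N$, hence Artinian.

Let $\MM$ be an irreducible homogeneous connection. The module $L(\MM)$ has infinitely many weights. By Lemma \ref{weights} it has a simple subquotient $L$ which is not small. Then $\MM(L)$ is a non-zero subquotient of $\MM$, so it equals $\MM$. As $L$ is a subquotient of $N$, we conclude that $\MM$ is one of the finitely many composition factors of $\MM(N)$.
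\end{proof}

For invariant rings the second copy of $A$ can be replaced by a polynomial ring.

\begin{proposition}\label{graph}
Suppose that the cone $A$ is $R^G$, where $R=\CC[V]$ for a representation $V$ of a reductive group $G$. Assume that
$H=H^d_\Delta(A\otimes R)$
has finite Bass numbers at every prime of $A\otimes R$ containing $\m\otimes R$. Then $A$ satisfies {\rm (F)}.
\end{proposition}
\begin{proof}
By Lemma \ref{pi1} there are finitely many irreducible homogeneous connections, say $\MM_1,\ldots,\MM_r$. Let $\WW$ be the class of $\m$-torsion $D$-modules on which $\theta$ is locally finite and whose simple subquotients are all small or Artinian. It is localizing. The Reynolds operator $R\rt A$ makes $Q$ a direct summand of the $D$-module $H$. So by Lemma \ref{control} it suffices to prove that $H^j_\m(H)\in\WW$ for all $j$.

Take the derived tensor product over $R$ of $\mathbf R\Gamma_\m(H)$ with the minimal injective resolution of $R$. This resolution is finite, and its terms are direct sums of shifts of the complexes $\mathbf R\Gamma_\q(R_\q)$ for $\q\in\Spec R$. Hence $H^j_\m(H)$ lies in the localizing class generated by the modules
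\[
N=H^i_{\n}(H_\q),\qquad \n=(\m,\q)\subseteq A\otimes R_\q .
\]
Fix one of them and let $\kappa$ be the residue field of $R_\q$. The ideal $\n$ is maximal, and by hypothesis $N$ is Artinian over $A\otimes R_\q$. We show that $N\in\WW$.

\textit{Claim 1:} $\theta$ is locally finite on $N$ over $\CC$.

Every $\CC$-derivation of $\kappa$ lifts to a derivation of $R_\q$ preserving $\q R_\q$. Such a lift acts on $N$, commutes with $\theta$ and preserves the socle $(0:_N\n)$. The socle is a finite dimensional $\kappa$-space. It follows that the characteristic polynomial of $\theta$ on it has coefficients annihilated by all derivations of $\kappa$. So these coefficients lie in $\CC$.

Multiplication by $\theta$-homogeneous generators of $\n^n$ embeds $(0:_N\n^{n+1})/(0:_N\n^n)$ in a finite sum of copies of the socle, shifting $\theta$ by integers. Claim 1 follows.

\textit{Claim 2:} every simple $D$-subquotient of $N$ is small or Artinian.

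The module $N$ lies in the localizing class generated by $(0:_N\q)$. Let $K$ be an algebraic closure of $\kappa$. It suffices to treat $N'=(0:_N\q)\otimes_\kappa K$. This is an Artinian module over $D\otimes K$, the ring of $K$-linear differential operators of $A\otimes K$. It has an exhaustive well-ordered filtration whose factors are simple Artinian $D\otimes K$-modules. So we need only consider one such factor $L$, and we may assume that it is not small.

Choose a countable subfield $k_0\subseteq\CC$ over which $A$ and the $\MM_i$ are defined. The fields $K$ and $\CC$ are isomorphic over $k_0$. So the results of section three apply to $A\otimes K$, and its irreducible homogeneous connections are the $\MM_i\otimes K$. By Lemma \ref{big}, $L$ is a quotient of some $L(\MM_i)\otimes K$. As a $D$-module the latter is a direct sum of copies of the Artinian module $L(\MM_i)$. This proves Claim 2.
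\end{proof}

\section{A criterion for regularity}

This section is devoted to the following result.

\begin{theorem}\label{crucial}
Let $B$ be a cone satisfying {\rm (E)}. Assume that the simple $\m$-torsion $D(B)$-modules which are not small are Artinian and are all isomorphic. Then $B$ is a polynomial ring.
\end{theorem}

We keep these hypotheses for the rest of the section and write $D=D(B)$. Let $\Sigma$ be as in Lemma \ref{weights}.

\begin{para}\label{quasi}
Fix a homogeneous system of parameters $\ba=a_1,\ldots,a_d$ whose members have the same degree $w$. For $f\colon\ZZ\rt\QQ$ and $N\geq1$ set
\[
(\nabla_Nf)(n)=f(n)-f(n+Nw),\qquad\nabla=\nabla_1 .
\]
We call $f$ a \emph{quasi-polynomial} if $\nabla^df=0$. A quasi-polynomial is determined by its values at $dw$ consecutive integers. It is integer valued if those values are integers.

The module $H^d_\m(B)$ has infinitely many weights, all of them integers. By Lemma \ref{weights} it has a simple subquotient $L$ which is not small. By Lemma \ref{big} the finitely generated $B$-module $L^*$ has dimension $d$. So there is a quasi-polynomial $l$ with $l(\mu)=\dim L_\mu$ for $\mu\ll0$, and the rational function $\sum_{\mu<0}l(\mu)z^{-\mu}$ has a pole of order $d$ at $z=1$.
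\end{para}

\begin{para}
We now use $\ZZ$-graded $D$-modules and maps of degree zero. We write $X(n)_i=X_{n+i}$. Every graded module $X$ has a natural $D$-linear endomorphism $\varepsilon$, which is $\theta-i$ on $X_i$. Passing from $X$ to $X(n)$ replaces $\varepsilon$ by $\varepsilon+n$.

For $\mu\in\CC$ let $\OO_\mu$ be the category of graded $\m$-torsion modules on which $\varepsilon-\mu$ is locally nilpotent. In such a module the component of degree $i$ is the weight space of weight $\mu+i$. In particular every $D$-submodule is graded.

Let $P^N$ be the Koszul complex of \ref{koszul} on $a_1^N,\ldots,a_d^N$, so that $P^N_j$ is a sum of copies of $D(-jNw)$. For a graded module $X$, the complex $\Hom(P^N,X(n))$ is
\begin{equation}\label{strand}
X_n\rt X_{n+Nw}^{d}\rt\cdots\rt X_{n+jNw}^{\binom dj}\rt\cdots\rt X_{n+dNw}.
\end{equation}
\end{para}

\begin{lemma}\label{bfunction}
For each $N$ there is a monic polynomial $f_N$ such that $f_N(\varepsilon)$ is null-homotopic on $P^N$.
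\end{lemma}
\begin{proof}
The space of homotopy classes of endomorphisms of $P^N$ has a finite $\varepsilon$-stable filtration whose factors are subquotients of the spaces $\Hom(P^N_j,H_j(P^N))$. The modules $H_j(P^N)$ are $\m$-torsion. By (E), $\varepsilon$ is locally finite on these spaces. So some non-zero polynomial in $\varepsilon$ annihilates the class of the identity.
\end{proof}

\begin{para}\label{choices}
Choose $\lambda_0=0,\lambda_1,\ldots,\lambda_r\in\CC$, distinct modulo $\ZZ$, and an integer $c\geq0$ with the following two properties.
\begin{itemize}
\item Every element of $\Sigma$ and every root of $f_1$ has the form $\lambda_i+j$, where $j\in\ZZ$ and $|j|\leq c$.
\item $l(\mu)=\dim L_\mu$ for all $\mu<-c$.
\end{itemize}
Set
\[
J=\{-c-dw,\ldots,-c-1\},\qquad\Theta=\bigcup_{i=0}^r(\lambda_i+J).
\]
Then $\Theta\cap\Sigma=\emptyset$. By Lemma \ref{weights}(1) we can fix $N$ so large that $Nw>2c+dw$, and that no number $\mu+jNw$ with $\mu\in\Theta$ and $j\geq1$ is a weight of an $\m$-torsion module.

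Replacing $f_N$ by a multiple, we assume that it vanishes on $\Theta$. For each root $\mu$ of $f_N$ let $e_\mu$ be a polynomial representing the primitive idempotent of $\CC[T]/(f_N)$ at $\mu$; thus $e_\mu(\mu)=1$. The idempotents $e_\mu(\varepsilon)$ give a decomposition
\[
P^N\cong\bigoplus_\mu\Pi_\mu
\]
in the homotopy category of bounded complexes of finitely generated graded projective modules. The homology of $\Pi_\mu$ lies in $\OO_\mu$.
\end{para}

\begin{lemma}\label{relations}
\begin{enumerate}[\rm (1)]
\item If $\mu\in\lambda_i+J$ with $i\geq1$, then $\Pi_\mu=0$.
\item If $\mu,\nu\in J$, then $\Pi_\mu(-\mu)^{\oplus l(\nu)}\cong\Pi_\nu(-\nu)^{\oplus l(\mu)}$.
\end{enumerate}
\end{lemma}
\begin{proof}
We compute in the derived category. Let $\mu\in\Theta$ and $X\in\OO_\mu$. By the choice of $N$, the complex \eqref{strand} with $n=0$ reduces to its first term. A summand $\Pi_{\mu'}$ with $\mu'\neq\mu$ has no non-zero maps to $X[i]$, since $\varepsilon-\mu'$ is nilpotent on the source and invertible on the target. Hence
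\[
\Hom(\Pi_\mu,X[i])=0\ \text{ for } i\neq0,\qquad\Hom(H_0(\Pi_\mu),X)=\Hom(\Pi_\mu,X)=X_0 .
\]
Using truncations we deduce that
\begin{equation}\label{H0}
\Hom(\Pi_\mu,Z)=\Hom(H_0(\Pi_\mu),H_0(Z))=H_0(Z)_0
\end{equation}
for every bounded complex $Z$ with homology in $\OO_\mu$.

(1) Here $\mu\notin\Sigma\cup\ZZ$, so $\mu$ is not a weight of any simple $\m$-torsion module. By Lemma \ref{weights}(3), $X_0=0$ for all $X\in\OO_\mu$. Thus \eqref{H0} gives $\End(\Pi_\mu)=0$.

(2) For $\mu\in J$ set $U_\mu=H_0(\Pi_\mu)(-\mu)$. This is a finitely generated module in $\OO_0$ which represents the exact functor $X\mapsto X_\mu$. So it is projective in $\OO_0$.

As $\mu\notin\Sigma$, every simple quotient of $U_\mu$ is isomorphic to $L$. We have $\End(L)=\CC$ and $\dim\Hom(U_\mu,L)=l(\mu)$. So there is a surjection $U_\mu\rt L^{l(\mu)}$ whose kernel lies in every maximal submodule. Since $U_\mu$ is finitely generated, this is a projective cover.

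By uniqueness of projective covers, $U_\mu^{l(\nu)}\cong U_\nu^{l(\mu)}$. By \eqref{H0} this isomorphism and its inverse lift to mutually inverse maps between the complexes.
\end{proof}

\begin{para}\label{reduction}
\emph{Reduction modulo $p$.} We record the following data:
\begin{itemize}
\item a null-homotopy of $f_1(\varepsilon)$ on $P^1$;
\item for $\mu\in\Theta\setminus J$, a null-homotopy of $e_\mu(\varepsilon)$ on $P^N$;
\item for $\mu,\nu\in J$, chain maps in both directions between $P^N(-\mu)^{\oplus l(\nu)}$ and $P^N(-\nu)^{\oplus l(\mu)}$, and homotopies from their composites to the projections defining $\Pi_\mu$ and $\Pi_\nu$.
\end{itemize}
These are finitely many matrices of homogeneous differential operators, subject to finitely many identities.

Choose a finitely generated subring $Z_0\subseteq\CC$ containing the $\lambda_i$ and the coefficients of $f_1$ and the $e_\mu$. Enlarging it, choose a flat graded model of $B$ over $Z_0$ which contains $\ba$ and is stable under all these operators. For a homomorphism $Z_0\rt k=\ov{\mathbb F}_p$ let $\ov B$ be the resulting graded $k$-algebra. Call an integer a \emph{node} if its image in $k$ is the image of some $\lambda_i$.

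After inverting a non-zero element of $Z_0$, the following hold for every such homomorphism. We fix one.
\begin{enumerate}[\rm (a)]
\item $\ov B$ is a normal domain with $\ov B_0=k$ and system of parameters $\ba$. It has the same dimension and embedding dimension as $B$.
\item $p$ exceeds $w$ and the orders of all the chosen operators.
\item The Koszul homology of $a_1^{2N},\ldots,a_d^{2N}$ on $\ov B$ vanishes in degrees $\geq p$.
\item Distinct nodes are more than $(2d+1)Nw$ apart.
\end{enumerate}
For (a) and (c) one uses generic freeness and the openness of geometric normality and integrality. For (d) one inverts finitely many primes and finitely many non-zero elements $\lambda_i-\lambda_{i'}-j$.

Set $C=\ov B^{\,p}\subseteq\ov B$ and $\Lambda=\End_C(\ov B)$. An operator of order less than $p$ commutes with $p$-th powers. So all our matrices have entries in the graded ring $\Lambda$, and the identities hold there.

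Call an integer \emph{generic} if its distance from every node exceeds $c$. This depends only on its class modulo $p$. For a graded space $S$ write $S^{(t)}=\bigoplus_{n\equiv t\ (p)}S_n$.
\end{para}

\begin{lemma}\label{count}
Let $S$ be a finite dimensional graded $\Lambda$-module such that $\theta$ acts on $S_n$ as $n$. Then there is an integer $u$ such that $\dim S^{(t)}=up^{d-1}$ for all generic $t$.
\end{lemma}
\begin{proof}
Put $s(n)=\dim S_n$. For $X=S$ the complex \eqref{strand} has Euler characteristic $\nabla_N^ds(n)$, and $\varepsilon$ acts on it as the scalar $n$. In particular $e_\mu(\varepsilon)$ acts as the identity when $n=\mu$ in $k$. The three kinds of data in \ref{reduction} now give:
\begin{enumerate}
\item[($\alpha$)] $\nabla^ds(n)=0$ if $n$ is generic;
\item[($\beta$)] $\nabla_N^ds(b+j)=0$ if $j\in J$ and $b$ is a node not divisible by $p$;
\item[($\gamma$)] $l(\nu)\,\nabla_N^ds(hp+\mu)=l(\mu)\,\nabla_N^ds(hp+\nu)$ for $\mu,\nu\in J$ and $h\in\ZZ$.
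\end{enumerate}

By ($\alpha$) we can write $\nabla^ds=\sum_br_b$. Here the sum runs over finitely many nodes $b$, and $r_b$ is supported in $[b-c,b+c]$. Define
\[
s_b(n)=\sum_{m\in\NN^d}r_b(n+|m|w).
\]
Then $\nabla^ds_b=r_b$, and $s_b(n)=0$ for $n>b+c$. As $\nabla$ is injective on functions vanishing for $n\gg0$, we have $s=\sum_bs_b$. On the range $n<b-c$ the function $s_b$ agrees with a quasi-polynomial, which is determined by its values on $b+J$.

To find these values we use the identity
\[
\nabla_N^ds(n)=\sum_{m\in\{0,\ldots,N-1\}^d}\nabla^ds(n+|m|w).
\]
Let $n\in b+J$. By \ref{reduction}(d), only $r_b$ contributes to this sum. Since $Nw>2c+dw$, we have $r_b(n+|m|w)=0$ whenever some $m_i\geq N$. Hence
\[
s_b(n)=\nabla_N^ds(n)\quad\text{for } n\in b+J .
\]
If $p\nmid b$, then ($\beta$) shows that $s_b$ is supported in $[b-c,b+c]$. Let $l_0$ be $l$ divided by the greatest common divisor of its values on $J$; it is integer valued. By ($\gamma$) there are \emph{integers} $c_h$, almost all zero, with
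\[
s_{hp}(n)=c_h\,l_0(n-hp)\quad\text{for } n<hp-c .
\]
It follows that
\begin{equation}\label{spline}
s(n)=\sum_{h\,:\,hp>n}c_h\,l_0(n-hp)
\end{equation}
for all generic $n$, and also for all $n\ll0$.

Now set
\[
F(z)=\sum_{\mu<0}l_0(\mu)z^{-\mu},\qquad g(z)=\sum_hc_hz^{-h},\qquad E(z)=F(z)g(z^p).
\]
The right side of \eqref{spline} is the coefficient of $z^{-n}$ in $E(z)$. As $S$ is finite dimensional, $E(z)$ is a Laurent polynomial.

We have $(1-z^w)^dF(z)\in\ZZ[z]$, and $F$ has a pole of order $d$ at $z=1$. Suppose that $F$ has a pole of order $m$ at a root of unity $\zeta$. Then $g$ vanishes to order at least $m$ at $\zeta^p$. Since $p\nmid w$, the number $\zeta^p$ is Galois conjugate to $\zeta$. So $g$ vanishes to order at least $m$ at $\zeta$. Therefore $Fg\in\ZZ[z,z^{-1}]$. Let $u\in\ZZ$ be its value at $z=1$.

Write $g(z)=(1-z)^dg_1(z)$. Then
\[
E(z)=(1+z+\cdots+z^{p-1})^d\,(1-z)^dF(z)\,g_1(z^p).
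\]
So $E(1)=up^d$. Also $E$ vanishes at the other $p$-th roots of unity, since $F$ has no pole there. Hence the coefficients of $E$ in any one residue class modulo $p$ add up to $up^{d-1}$. For a generic class this sum is $\dim S^{(t)}$, by \eqref{spline}.
\end{proof}

\begin{lemma}\label{free}
If $t$ is generic then $\ov B^{(t)}$ is a free $C$-module.
\end{lemma}
\begin{proof}
Let $M_1,\ldots,M_e$ be the indecomposable graded summands of the $C$-module $\ov B$, up to shift. Normalize them so that their lowest degree is $0$. As $C$ lives in degrees divisible by $p$, so does each $M_i$.

Let $S_i$ be the quotient of $\Hom_C(M_i,\ov B)$ by the span of the homogeneous maps which are not split injections; here maps of all degrees are allowed. This is a finite dimensional graded $\Lambda$-module. Its component of degree $n$ has dimension equal to the multiplicity of $M_i(-n)$ in $\ov B$, and $\theta$ acts on that component as $n$. By Lemma \ref{count} there are integers $u_i\geq0$ such that, up to shifts of the summands,
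\[
\ov B^{(t)}\cong\bigoplus_iM_i^{u_ip^{d-1}}\quad\text{for all generic } t .
\]
The rank of $\ov B$ over $C$ is $p^d$. Multiplication by $a_1$ embeds $\ov B^{(t)}$ in $\ov B^{(t+w)}$, and $p\nmid w$. So every $\ov B^{(t)}$ has rank $p^{d-1}$. Therefore there is a single $M=M_i$, of rank one, such that $\ov B^{(t)}$ is a sum of shifts of $M$ for all generic $t$.

It remains to show that $M\cong C$. Take $t=Nw$. By \ref{reduction}(d), both $t$ and $2t$ are generic, and $2t<p$. So $a_1^N$ lies in the lowest degree of $\ov B^{(t)}$, and its square lies in the lowest degree of $\ov B^{(2t)}$. Hence the multiplication map $\ov B^{(t)}\otimes_C\ov B^{(t)}\rt\ov B^{(2t)}$ has a non-zero component
\[
M(-t)\otimes_CM(-t)\rt M(-2t).
\]
This gives a non-zero map $M\rt\End_C(M)$ of degree zero. As $C$ is normal and $M$ is torsion-free of rank one, $\End_C(M)=C$ and the map is injective. It sends a non-zero element of degree $0$ to a unit. So it is an isomorphism.
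\end{proof}

\begin{proof}[Proof of Theorem \ref{crucial}]
Let $K_\bullet$ be the Koszul complex of $a_1^{2N},\ldots,a_d^{2N}$ on $\ov B$, and let $t=Nw$. Then $K_\bullet^{(t)}$ is a complex of $C$-modules. Its $j$-th term is a sum of copies of $\ov B^{(t-2jNw)}$. For $0\leq j\leq d$ the integer $(1-2j)Nw$ is generic, by \ref{reduction}(d). So $K_\bullet^{(t)}$ is a complex of free $C$-modules, by Lemma \ref{free}.

By \ref{reduction}(c) its homology is concentrated in internal degree $t$. Since $t<2Nw$, in this degree the complex has only one non-zero term, namely $\ov B_t$ in position zero. Thus $K_\bullet^{(t)}$ is a finite free resolution of a non-zero direct sum of copies of the residue field of $C$.

Hence $C$ is regular at its homogeneous maximal ideal. The same holds for $\ov B\cong C$. By \ref{reduction}(a) the embedding dimension of $B$ is $d$. So $B$ is a polynomial ring.
\end{proof}

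\section{The case of graded rings}

\begin{theorem}\label{F-implies}
Let $A$ be a cone satisfying {\rm (F)}. Then, after rescaling the grading, $A=B^\Gamma$ for a graded polynomial ring $B$ and a finite group $\Gamma$ of graded automorphisms. Moreover $B$ is \'etale over $Y^\circ$.
\end{theorem}
\begin{proof}
Let $B$ and $\Gamma$ be as in Lemma \ref{cover}. We check the hypotheses of Theorem \ref{crucial}. Let $\m$ denote the homogeneous maximal ideal of $A$; the radical of $\m B$ is that of $B$. We have $D(A)=D(B)^\Gamma$, and the two Euler derivations are proportional. So $B$ satisfies (E).

Let $L$ be a simple $\m$-torsion $D(B)$-module. The induced module over the skew group ring $D(B)*\Gamma$ has finite length, and its $\Gamma$-invariants are isomorphic to $L$ as a $D(A)$-module. By \cite[Corollary 2.7]{Pu}, the invariants of a module of finite length over a skew group ring have finite length over the fixed ring, provided the order of the group is invertible. So $L$ has finite length over $D(A)$. By (F) each composition factor is small or Artinian.

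\textit{Claim:} $\m^nL$ is an Artinian $A$-module for some $n$.

It suffices to see that this property is stable under extensions. Let $X'\subseteq X$ be $A$-modules with $\m^nX'$ and $\m^n(X/X')$ Artinian, and put $X_1=\m^nX$. For $a\in\m^n$ the module $aX_1$ has the Artinian submodule $a(X_1\cap X')$. The quotient is an image of the Artinian module $X_1/(X_1\cap X')$. So $aX_1$ is Artinian, and hence so is $\m^{2n}X$. This proves the Claim.

By the Claim the chain $\m^nL$ stabilizes. Its stable value $\bigcap_n\m^nL$ is Artinian, and it is a $D(B)$-submodule by \ref{basic}. As $L$ is simple, it is small or Artinian.

If $L$ is not small, then $\MM(L)$ is irreducible by Lemma \ref{big}, and so it is trivial by Lemma \ref{cover}. By Lemma \ref{big} again, this determines $L$. Theorem \ref{crucial} now shows that $B$ is a polynomial ring.
\end{proof}

\begin{para}\label{easy}
Bass numbers are preserved by \'etale base change. An affine variety with finite quotient singularities is covered by \'etale maps from quotients of smooth affine schemes by finite groups. So its coordinate ring is Bass-finite, by the theorem of N\'u\~nez-Betancourt \cite{NB} recalled in the introduction. Products of such varieties again have finite quotient singularities.
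\end{para}

\begin{proof}[Proof of Theorem \ref{graded}]
The implication (i) $\Rightarrow$ (ii) follows from \ref{easy}, and (ii) $\Rightarrow$ (iii) is clear.

Assume (i). Replacing $B$ by the invariants of the reflection subgroup, we may assume that $\Gamma$ has no reflections. Then $D(A)=D(B)^\Gamma$, and $D(A)/D(A)\m$ is a direct summand of the $A$-module $D(B)/D(B)\m$. The latter is a finite sum of copies of $H^d_\m(B)$, so it is Artinian. This proves (iv).

Each of (iii) and (iv) implies (i), by Proposition \ref{diag} and Theorem \ref{F-implies}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{proj}]
If $X=\PP^n$ then $A$ is a Veronese ring, and \ref{easy} applies.

Conversely, $\Spec A\setminus\{\m\}$ is a principal $\CC^*$-bundle over $X$. In particular it is smooth. By Proposition \ref{diag} and Theorem \ref{F-implies} it equals $(\CC^{n+1}\setminus0)/\Gamma$, with $\Gamma$ acting freely. Let $T$ be the group of automorphisms of $\CC^{n+1}$ generated by $\Gamma$ and the torus defining the grading.

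An element of $T$ with a non-zero fixed point acts on the principal bundle as an element of $\CC^*$ with a fixed point. So it acts trivially on $A$, lies in $\Gamma$, and is the identity. Thus $T$ acts freely on $\CC^{n+1}\setminus0$. It follows that all variables of $B$ have the same degree, and that the finite group $T/\CC^*$ acts freely on $\PP^n$. Every automorphism of $\PP^n$ has a fixed point. So $T=\CC^*$ and $X=\PP^n$.
\end{proof}

\section{The case of invariant rings of reductive groups}

\begin{para}\label{variables}
Let $P$ be a prime of a Noetherian ring $S$, let $I$ be an ideal, and let $\mathbf u=u_1,\ldots,u_e$ be variables. Using the Koszul complex on $\mathbf u$ one sees that
\begin{align*}
\mu_j\bigl(P+(\mathbf u),\,H^{i+e}_{I+(\mathbf u)}(S[\mathbf u])\bigr)&=\mu_j(P,H^i_I(S)),\\
\mu_{j+e}\bigl(P+(\mathbf u),\,H^{i}_{I}(S[\mathbf u])\bigr)&=\mu_j(P,H^i_I(S)).
\end{align*}
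\end{para}

Call two pointed varieties \emph{equivalent} if they have a common \'etale neighbourhood. We use Luna's slice theorem \cite{Lu} in the following form. Let $Gx$ be a closed orbit in a smooth affine $G$-variety $X$, and set $V=T_xX/T_x(Gx)$. Then $G_x$ is reductive, and $X\git G$ at the image of $x$ is equivalent to $V\git G_x$ at the origin.

\begin{lemma}\label{slice}
Let $R$ and $G$ be as in Theorem \ref{main}, and suppose that $Y=\Spec R^G$ does not have finite quotient singularities. Then there are a representation $V$ of a reductive group $G'$ and an integer $s\geq0$ such that:
\begin{enumerate}[\rm (1)]
\item with $Y'=V\git G'$, the origin of $Y'\times\Af^s$ is equivalent to a point of $Y$;
\item $Y'$ does not have finite quotient singularities;
\item $\CC[V]^{G'}$ is a cone.
\end{enumerate}
\end{lemma}
\begin{proof}
Luna's theorem provides data satisfying (1) and (2). Choose them with $\dim Y'$ minimal. As $Y'$ is normal and singular, $\dim Y'\geq2$.

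Suppose that a closed point $y'\neq0$ of $Y'$ is not a finite quotient singularity. Moving $y'$ in its $\CC^*$-orbit, we may assume that $(y',0)$ lies in the image of the \'etale neighbourhood given by (1). Let $v\in V$ have closed orbit and lie over $y'$. Some homogeneous invariant of positive degree is non-zero at $v$, so $v\notin T_v(G'v)$. Hence the slice representation at $v$ contains a trivial line.

By Luna's theorem $(Y',y')$ is equivalent to $(Y''\times\Af^1,0)$ for a linear quotient $Y''$. Then $Y''$ and $s+1$ satisfy (1) and (2). This contradicts minimality, and (3) follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \ref{easy}, (i) implies (ii) and (iii). Clearly (iii) implies (iv).

Suppose that (i) fails, and take $V$, $G'$, $Y'$ and $s$ as in Lemma \ref{slice}. Put $A'=\CC[V]^{G'}$, $d'=\dim A'$ and $T=Y'\times\Af^s$. Let $W$ be an affine scheme with \'etale maps to $Y$ and to $T$, having a point above the origin of $T$. We show that each of (ii) and (iv) forces $A'$ to satisfy (F). By Theorem \ref{F-implies} this contradicts Lemma \ref{slice}(2).

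Assume (iv). The diagonal of $W$ is open in both $W\times_YW$ and $W\times_TW$. So the $d$-th local cohomology module of $T\times T$ along the diagonal has finite Bass numbers at the origin. If $x$ and $x'$ are the coordinates on the two copies of $\Af^s$, apply \ref{variables} to the variables $x-x'$ and $x$. We find that $H^{d'}_\Delta(A'\otimes A')$ has finite Bass numbers at the origin. So (F) holds by Proposition \ref{diag}.

Assume (ii). Let $\pi\colon V\rt Y'$ be the quotient map, and map $V$ to $T$ by $v\mapsto(\pi(v),0)$. The affine scheme $X=V\times_TW$ is \'etale over $V$, and its image contains $\pi^{-1}(0)$. Choose a closed embedding $X\subseteq V\times\Af^n$ over $V$. For $Z\in\{W,Y,T\}$ let
\[
X_Z\subseteq Z\times V\times\Af^n
\]
be the graph of the map $X\rt Z$.

The \'etale maps induced by $W\rt Y$ and $W\rt T$ carry $X_W$ isomorphically onto $X_Y$ and $X_T$. So $X_W$ is open in the preimage of each. Hence the local cohomology modules of the structure sheaves along the three graphs have the same Bass numbers at corresponding points. For $X_Y$ these are finite by (ii). So they are finite for $X_T$.

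Near any of its points, $X$ is cut out in $V\times\Af^n$ by functions $u_1,\ldots,u_n$ which, together with the coordinates of $V$, define an \'etale map to $V\times\Af^n$. So $X_T$ is locally the preimage, under an \'etale map, of
\[
(\text{graph of }\pi)\times\{0\}\ \subseteq\ (Y'\times V)\times\Af^{s+n}.
\]
The graph of $\pi$ is defined by the ideal that $\Delta$ generates in $A'\otimes\CC[V]$. By \ref{variables}, the module $H^{d'}_\Delta(A'\otimes\CC[V])$ has finite Bass numbers at every point of $\{0\}\times\pi^{-1}(0)$, closed or not. It vanishes at the other points of $\{0\}\times V$. So (F) holds by Proposition \ref{graph}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{semisimple}]
One direction is Lyubeznik's theorem. For the other, set $A=\CC[V]^G$; we may assume that $\dim A\geq2$. By Theorem \ref{main}, $A$ is a cone and $A\otimes A$ is Bass-finite. So Proposition \ref{diag} and Theorem \ref{F-implies} give a polynomial ring $B$, finite over $A$ and \'etale over $Y^\circ$.

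As $G$ is connected and has no non-trivial characters, every $G$-stable prime divisor of $V$ is defined by an invariant. Its image under the surjective quotient map $\pi$ is a divisor, and so it meets $Y^\circ$. Hence the complement of $\pi^{-1}(Y^\circ)$ in $V$ has codimension at least two, and $\pi^{-1}(Y^\circ)$ is simply connected.

Therefore $\pi^{-1}(Y^\circ)\rt Y^\circ$ lifts to $\Spec B$, and $B$ embeds in $\CC[V]$ as an $A$-algebra. An element of $\CC[V]$ which is integral over $A$ has a finite orbit. So it is fixed by the connected group $G$. Thus $A=B$.
\end{proof}

\begin{remark}
By the trace map and \cite{NB}, if a polynomial ring over $\CC$ is module-finite over a normal subalgebra $A$, then $A[t_1,\ldots,t_n]$ and $A\otimes A$ are Bass-finite. So our results apply in particular to such subalgebras. In this special case Corollary \ref{proj} is Lazarsfeld's theorem \cite{La} that a smooth finite image of $\PP^n$ is $\PP^n$.

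Similarly, if $V\rt V\git G$ is equidimensional, restriction to a general linear subspace of dimension $\dim V\git G$ exhibits $\CC[V]^G$ as such a subalgebra. For connected semisimple $G$, Corollary \ref{semisimple} then gives that $\CC[V]^G$ is a polynomial ring, as conjectured by Popov \cite{Po}.
\end{remark}

\end{document}
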